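\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[total={17cm,22cm},top=2.5cm,left=2.3cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Convex $C^2$ extensions of $2$-jets]{A Whitney extension theorem for convex functions of class $C^2$ in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the $2$-jets on an arbitrary compact set $E\subset\R^2$ that extend to convex functions of class $C^2$. The set need not be convex, the data need not be strictly convex, and the Hessians may degenerate. The criterion involves four points of $E$ at a time. We also determine when a theorem of this kind exists: for $n\geq 2$, convex $C^m$ extendability of jets in $\R^n$ is decided by subsets of bounded cardinality if and only if $m=1$ or $m=n=2$. One ingredient, valid in all dimensions, is a gluing theorem that produces convex $C^2$ extensions from local $C^{1,1}$ ones. As an application we construct convex surfaces of class $C^2$ with prescribed normals and second fundamental forms.
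\end{abstract}

\maketitle

\section{Introduction and main results}

We study the convex version of Whitney's extension problem for jets.

\begin{problem}\label{problem}
Let $E\subset\R^n$ be a nonempty compact set and let $(P_y)_{y\in E}$ be an $m$-jet on $E$, that is, a family of polynomials of degree at most $m$. When is there a {\em convex} function $F\in C^m(\R^n)$ whose Taylor polynomial of order $m$ at each $y\in E$ is $P_y$?
\end{problem}

Without convexity the answer is Whitney's theorem \cite{Whitney}, whose conditions compare the data at two points at a time. For $m=1$ the convex problem has an answer of the same form. Write $\ell_y(x)=f(y)+\langle G(y),x-y\rangle$ for the given polynomials. Azagra and Mudarra \cite{AM17} proved that a convex $C^1$ extension exists if and only if $G$ is continuous, $f(x)\geq \ell_y(x)$ for all $x,y\in E$, and equality occurs only when $G(x)=G(y)$. They treated unbounded sets in \cite{AMglobal}; see \cite{Azagra22,Mudarra26} for later developments. For Lipschitz gradients we have the following result, in which $\conv$ denotes the convex envelope.

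\begin{theorem}[\cite{ALM}; see also \cite{DHLL}]\label{C11}
A $1$-jet $(f,G)$ on a set $E\subset\R^n$ has a convex extension $F$ with $\Lip(\nabla F)\leq M$ if and only if
\[
f(x)-\ell_y(x)\geq \tfrac{1}{2M}|G(x)-G(y)|^2\quad\text{for all } x,y\in E. \tag{$CW^{1,1}$}
\]
In this case one can take $F=\conv\big(\inf_{y\in E}\{\ell_y+\frac M2|\cdot-y|^2\}\big)$.
\end{theorem}

Much less is known for $m\geq2$. Ghomi \cite{Ghomi01,Ghomi02} and Yan \cite{Yan} obtained extension theorems for positive definite Hessians, and the $C^2$ Lusin theorem of Azagra, Drake and Haj{\l}asz \cite{ADH} concerns locally strongly convex functions. For convex $E$, Azagra and Mudarra \cite{AMsmooth} solved the case $m=\infty$ and obtained extensions with a loss of derivatives for finite $m$. To our knowledge, no characterization has been published for general compact sets when $m,n\geq2$. The usual tools break down here: convex envelopes do not preserve $C^2$ regularity (see for instance \cite{BL}), and partitions of unity destroy convexity where the Hessian degenerates.

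Let us look for necessary conditions when $m=n=2$. We write
\[
P_y(x)=\ell_y(x)+\tfrac12\langle H(y)(x-y),x-y\rangle
\]
with $H(y)$ symmetric, and denote the jet by $(f,G,H)$. A {\em modulus} is a nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0^+)=0$. Given a modulus, put
\[
P_y^{\pm}(x)=P_y(x)\pm\omega(|x-y|)|x-y|^2 .
\]
The obvious requirement is that some convex function $\varphi$, not necessarily smooth, have the prescribed expansions uniformly on $E$. That is, for some modulus,
\begin{equation}\label{peano}
P_y^-\leq\varphi\leq P_y^+\quad\text{for all } y\in E.
\end{equation}
This is not enough, even for two points.

\begin{example}
The convex function $\varphi(u,v)=\sup_{s\in\R}\{2su-s^2-|s|^{3/2}(1-v)\}$ is $O(|u|^3)$ near $(0,0)$, and equals $u^2+O(|(u,v-1)|^{5/2})$ near $(0,1)$. Any convex function with the same two second order expansions vanishes on the segment joining these points. Its Hessian is zero at one endpoint and nonzero at the other, which is impossible in the class $C^2$ (see Section \ref{sec:nec}).
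\end{example}

A similar rigidity along the rulings of developable surfaces is classical \cite{HN}. Our main result says that in the plane there is no further obstruction.

\begin{theorem}\label{main}
A $2$-jet $(f,G,H)$ on a compact set $E\subset\R^2$ has a convex extension $F\in C^2(\R^2)$ if and only if the following conditions hold.
\begin{itemize}
\item[$(i)$] There is a modulus $\omega$ such that
\[
P^-_{y_0}\Big(\sum_{i=1}^3\lambda_ix_i\Big)\leq\sum_{i=1}^3\lambda_iP^+_{y_i}(x_i)
\]
for all $y_0,\dots,y_3\in E$, all $x_1,x_2,x_3\in\R^2$, and all $\lambda_i\geq0$ with $\sum_i\lambda_i=1$.
\item[$(ii)$] If $x,y\in E$, $G(x)=G(y)$ and $H(x)=0$, then $H(y)=0$.
\end{itemize}
\end{theorem}

Condition $(i)$ is equivalent to \eqref{peano}: by Carath\'eodory's theorem one can take $\varphi=\conv(\inf_yP_y^+)$.

Can the theory be continued to other values of $m$ and $n$? Say that $(m,n)$ has the {\em finiteness property} if there is an integer $N$ for which the following is true.
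\begin{quote}
Let an $m$-jet on a compact set $E\subset\R^n$ and a modulus $\omega$ be given. Suppose that the restriction of the jet to any set of at most $N$ points has a convex $C^m$ extension $F$ with $|D^mF(x)-D^mF(y)|\leq\omega(|x-y|)$ on $\R^n$. Then the whole jet has a convex $C^m$ extension.
\end{quote}
Finiteness principles are central to the modern theory of Whitney's problem \cite{Fefferman}. They hold for nonnegative functions \cite{FIL} and, with a loss in the constants, for strongly convex $C^{1,1}$ functions \cite{Drake}.

\begin{theorem}\label{classification}
Let $m\geq1$ and $n\geq2$. Then $(m,n)$ has the finiteness property if and only if $m=1$ or $m=n=2$. One can take $N=2$ in the first case and $N=4$ in the second.

In all other cases, for every $N$ there are an $m$-jet on a compact set $E\subset\R^n$ with no convex $C^m$ extension, and $N+1$ convex functions in $C^{m,1/(4m)}(\R^n)$, such that on any $N$ points of $E$ the jet agrees with the jet of one of these functions.
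\end{theorem}

The proof of Theorem \ref{main} uses a characterization which is valid in all dimensions, although it is not, and cannot be, of finite-point type. For a $1$-jet satisfying $(CW^{1,1})$ and $p\in G(E)$, let $E_p=\{y\in E:G(y)=p\}$, let $Z_p$ be the convex hull of $E_p$, and let $Z=\bigcup_pZ_p$. We call the sets $Z_p$ {\em faces}. Every differentiable convex extension is affine on $Z_p$ and has gradient $p$ there. The set $Z$ is compact, by Carath\'eodory's theorem and the continuity of $G$.

\begin{theorem}\label{gluing}
A $2$-jet $(f,G,H)$ on a compact set $E\subset\R^n$ has a convex $C^2$ extension if and only if $(CW^{1,1})$ holds for some $M$ and $H$ has a continuous extension $\widehat H$ to $\R^n$ with the following property. For every $p\in G(E)$ and $\eta>0$ there are a convex open set $\Omega\supset Z_p$ and a convex function $F\in C^{1,1}(\Omega)$ such that
\[
(F,\nabla F)=(f,G)\ \text{ on } E\cap\Omega,\qquad |D^2F-\widehat H|\leq\eta\ \text{ a.e. in }\Omega .
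\]
\end{theorem}

We call such an $F$ an {\em $\eta$-solution near $Z_p$}. Only the values of $\widehat H$ on $Z$ matter. One consequence is that the $C^2$ problem is local in the gradient variable.

\begin{corollary}\label{local}
Let $(f,G,H)$ be a $2$-jet on a compact set $E\subset\R^n$ satisfying $(CW^{1,1})$. Suppose that each face has a convex open neighborhood on which some convex $C^2$ function has the prescribed jet at the points of $E$. Then the jet has a convex extension in $C^2(\R^n)$.
\end{corollary}

Finally we give the geometric form of Theorem \ref{main}. Let $W\subset\R^3$ be a compact convex body with $0$ in its interior, and let $E\subset\partial W$ be compact. Say that $\partial W$ is {\em uniformly twice differentiable along $E$} if the Minkowski functional of $W$ satisfies \eqref{peano} for some $2$-jet on $E$. Then $\partial W$ has an outer normal $\nu(y)$ and a second fundamental form $\mathrm{II}(y)$ at each $y\in E$.

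\begin{theorem}\label{geometric}
Let $\partial W$ be uniformly twice differentiable along $E$. There is a compact convex body of class $C^2$ whose boundary contains $E$, with outer normal $\nu$ and second fundamental form $\mathrm{II}$ on $E$, if and only if for all $x,y\in E$ the equalities $\nu(x)=\nu(y)$ and $\mathrm{II}(x)=0$ imply $\mathrm{II}(y)=0$.
\end{theorem}

We do not treat unbounded sets, where one must also deal with the behavior at infinity described in \cite{AMglobal}.

Theorem \ref{gluing} is proved in Section \ref{sec:gluing} by averaging many $C^{1,1}$ extensions whose bad regions hardly overlap. The use of shifted grids for this purpose is familiar from Lipschitz extension theory \cite{LN}. The main difficulty in Theorem \ref{main} arises near faces where $H$ has rank one. There a partial Legendre transform leads to a problem for functions that are convex in one variable, which we solve in Section \ref{sec:model} by means of a Perron envelope. We estimate its second derivatives by comparing it with its translates, an idea that goes back at least to \cite{BT}. The barriers use discretizing sequences of concave functions, as in real interpolation theory \cite{BK}.

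\section{Proof of Theorem \ref{gluing} and Corollary \ref{local}}\label{sec:gluing}

Two $1$-jets, each given at a single point, will be called {\em $M$-compatible} if together they satisfy $(CW^{1,1})$. If their gradients differ, they then satisfy both inequalities strictly with $2M$ in place of $M$. This proves the following.

\begin{lemma}\label{stable}
Consider a compact family of $M$-compatible pairs of jets, with different gradients in each pair. Then all pairs sufficiently close to this family are $2M$-compatible.
\end{lemma}

The next fact is standard; compare \cite{Ghomi02,AMsmooth}.

\begin{lemma}\label{globalize}
Let $F$ be convex on a convex open neighborhood $\Omega$ of a compact convex set $K$, and of class $C^{1,1}$, $C^m$ or $C^{m,\alpha}$ with $m\geq2$. There is a convex function of the same class on $\R^n$ which equals $F$ near $K$ and is a coercive quadratic polynomial outside a compact set.
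\end{lemma}

\begin{proof}
Choose finitely many closed balls whose intersection $K'$ lies in $\Omega$ and contains $K$ in its interior. For each ball take a smooth convex radial function $\psi_i$ which vanishes on the ball, has positive definite Hessian outside it, and is quadratic near infinity. If $\chi\in C_c^\infty(\Omega)$ equals $1$ near $K'$, then $\chi F+\Lambda\sum_i\psi_i$ works for large $\Lambda$.
\end{proof}

The conditions of Theorem \ref{gluing} are necessary by Lemma \ref{globalize} and Theorem \ref{C11}, with $\widehat H=D^2F$. We prove that they are sufficient. Let $F_0$ be a convex extension of $(f,G)$ with $\Lip(\nabla F_0)\leq M_0$. In this section an {\em extension} means a convex function on $\R^n$ with Lipschitz gradient which extends $(f,G)$. All extensions have the same $1$-jet on $Z$.

\subsection{Gluing different faces}
We claim that for every $\eta>0$ there is an extension $F$ with $|D^2F-\widehat H|\leq2\eta$ a.e. near $Z$.

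By Lemma \ref{globalize}, after shrinking $\Omega$ we may assume that each $\eta$-solution is convex and $C^{1,1}$ on $\R^n$. The set $O=\R^n\setminus G(E\setminus\Omega)$ is an open neighborhood of $p$, and $Z_{p'}\subset\Omega$ for all $p'\in O\cap G(E)$. Choose finitely many triples $(F_i,\Omega_i,O_i)$, $i\geq1$, such that the $O_i$ cover $G(E)$. Let $M$ bound $M_0$ and all $\Lip(\nabla F_i)$. Choose $\rho>0$ so that every closed cube of side $\rho$ meeting $G(E)$ lies in some $O_i$.

Fix an integer $L\geq2$. For $l=1,\dots,L$ consider the grid of disjoint cubes
\[
\rho\big(k+\tfrac lL(1,\dots,1)+[0,1-\tfrac1L]^n\big),\qquad k\in\Z^n .
\]
Each point of $\R^n$ is covered by all but at most $n$ of these grids. For each cube $Q$ of the $l$-th grid meeting $G(E)$, choose $i=i(Q)$ with $Q\subset O_i$, and let $Z_Q=\bigcup_{p\in Q\cap G(E)}Z_p$. This is a compact subset of $\Omega_i$.

Take the given $1$-jets on $E$ together with, for each such $Q$, the $1$-jets of $F_{i(Q)}$ on the $\delta$-neighborhood of $Z_Q$. For small $\delta$ these are pairwise $2M$-compatible. This is clear for two jets of the same $F_i$, which includes the given jets on $E\cap\Omega_i$, and for two given jets. The remaining pairs are close to pairs of jets of $F_0$ on $Z_Q\times Z_{Q'}$ with $Q\neq Q'$, or on $Z_Q\times(E\setminus\Omega_{i(Q)})$. In both cases the gradients differ, so Lemma \ref{stable} applies.

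Theorem \ref{C11} gives an extension $R_l$ with $\Lip(\nabla R_l)\leq2M$ which equals $F_{i(Q)}$ near each $Z_Q$. At a point close to $Z$, all but at most $n$ of the $R_l$ have Hessian within $\eta$ of $\widehat H$. Since $M$ does not depend on $L$, the function $F=\frac1L\sum_lR_l$ proves the claim for large $L$.

\subsection{Strong convexity outside $Z$}
Let $g=\min_{y\in E}\{\ell_y+M_0|\cdot-y|^2\}$, and let $U=\conv(g)$ be the extension given by Theorem \ref{C11} with constant $2M_0$. We have
\[
g\geq F_0+\tfrac{M_0}2d(\cdot,E)^2\geq\ell_z+\tfrac{M_0}2d(\cdot,E)^2\quad\text{for all } z\in E.
\]
Suppose that $\nabla U(x)=G(z)$ for some $z\in E$. Then $U(x)=\ell_z(x)$. As $g$ is continuous and superlinear, $x$ is a convex combination of points where $g=\ell_z$. These points belong to $E$, and by $(CW^{1,1})$ to $E_{G(z)}$. Hence $x\in Z$.

Now let $x\notin Z$. By Lemma \ref{stable}, the $1$-jets of
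\[
x'\mapsto U(x)+\langle\nabla U(x),x'-x\rangle+\tfrac{M_0}2|x'-x|^2
\]
on a small ball around $x$ are $4M_0$-compatible with those on $E$. So there is an extension $U_x$ with $\Lip(\nabla U_x)\leq4M_0$ which is strongly convex near $x$. For a suitable sequence $(x_i)$, the extension $\sum_{i\geq1}2^{-i}U_{x_i}$ is locally strongly convex on $\R^n\setminus Z$.

Take convex combinations of this function, with small weight, and those of the previous step. We obtain extensions, now denoted by $F_j$, $j\geq1$, which are locally strongly convex outside $Z$ and satisfy $|D^2F_j-\widehat H|\leq1/j$ a.e. near $Z$.

\subsection{Gluing different accuracies}
We construct extensions $\Phi_j$, locally strongly convex outside $Z$, and decreasing open neighborhoods $V_j$ of $Z$ on which $\Phi_j=F_j$. We take $V_j$ inside the $1/j$-neighborhood of $Z$, and so small that the Hessians of both $F_j$ and $F_{j+1}$ are within $1/j$ of $\widehat H$ on $V_j$. Start with $\Phi_1=F_1$.

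Suppose $\Phi_j$ and $V_j$ are given, let $M$ bound $\Lip(\nabla F_j)$ and $\Lip(\nabla F_{j+1})$, and fix $L\geq3$. If $x\notin Z$ and $z\in Z$, then $\nabla F_j(x)\neq\nabla F_j(z)$, for otherwise $F_j$ would be affine on $[x,z]$. Also, $F_j$ and $F_{j+1}$ have the same $1$-jet on $Z$. By Lemma \ref{stable} we can therefore choose successively open sets $V_j\Supset A_0\Supset\dots\Supset A_L\supset Z$ such that the jets of $F_{j+1}$ on $A_l$ are $2M$-compatible with those of $F_j$ on $\overline{V_j}\setminus A_{l-1}$. Let $R_l$ extend these jets, with $\Lip(\nabla R_l)\leq2M$. Put
\[
\Phi_{j+1}=\frac1L\sum_{l=1}^LR_l\ \text{ on } V_j,\qquad\Phi_{j+1}=\Phi_j\ \text{ outside }\overline{A_0}.
\]
The two definitions agree on the overlap, so $\Phi_{j+1}$ is convex, and it equals $F_{j+1}$ on $A_L$. Near any point of $V_j$, all but at most two of the $R_l$ coincide with $F_j$ or with $F_{j+1}$. Hence $\Phi_{j+1}$ is locally strongly convex outside $Z$, and for large $L$ its Hessian is within $2/j$ of $\widehat H$ on $V_j$. Choose $V_{j+1}\subset A_L$.

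The $\Phi_j$ have uniformly bounded Hessians and are locally eventually constant in $j$ outside $Z$. They converge to an extension $\Phi$ which is locally strongly convex outside $Z$ and satisfies $|D^2\Phi-\widehat H|\leq2/j$ a.e. in $V_j$, for all $j$.

\subsection{Smoothing}
We smooth $\Phi$ outside $Z$ in the usual way; compare \cite{GW}. Let $(\chi_i)$ be a locally finite smooth partition of unity on $\R^n\setminus Z$ with compact supports, and let $\rho_t$ be a mollifier. Put $F=\sum_i\chi_i\cdot(\Phi*\rho_{t_i})$ outside $Z$ and $F=\Phi$ on $Z$. The difference between $D^2F$ and $\sum_i\chi_i\cdot(D^2\Phi*\rho_{t_i})$ involves only the functions $\Phi*\rho_{t_i}-\Phi$ and their gradients. So for small enough $t_i$ the following hold at every $x\notin Z$, where $d=d(x,Z)$:
\begin{itemize}
\item $D^2F(x)$ is positive definite;
\item $|F-\Phi|+|\nabla F-\nabla\Phi|\leq d^2$ at $x$;
\item $D^2F(x)$ is within $d$ of an average of $D^2\Phi$ over the ball $B(x,d/2)$.
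\end{itemize}
Thus $\nabla F-\nabla\Phi$ is locally Lipschitz and vanishes on $Z$, so $D^2F=D^2\Phi=\widehat H$ a.e. on $Z$. The function equal to $\widehat H$ on $Z$ and to $D^2F$ elsewhere is continuous. Therefore $F$ is convex and of class $C^2$, with $D^2F=\widehat H$ on $Z$. This proves Theorem \ref{gluing}. \qed

\subsection{Proof of Corollary \ref{local}}
Choose finitely many local $C^2$ solutions $F_i$, on sets $\Omega_i$, such that the open sets $O_i=\R^n\setminus G(E\setminus\Omega_i)$ cover $G(E)$. Let $(\chi_i)$ be a continuous partition of unity on $G(E)$ subordinate to this cover. For $z\in Z_p$ put $\widehat H(z)=\sum_i\chi_i(p)D^2F_i(z)$. This function is continuous on $Z$ and equals $H$ on $E$; extend it continuously to $\R^n$. For every $\eta>0$, the function $\sum_i\chi_i(p)F_i$ is an $\eta$-solution on a small neighborhood of $Z_p$. \qed

\section{Necessity of Theorem \ref{main}}\label{sec:nec}

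Let $F$ be a convex $C^2$ extension. By Lemma \ref{globalize} we may assume that $D^2F$ is uniformly continuous. Taylor's formula gives \eqref{peano} with $\varphi=F$, and $(i)$ follows from the convexity of $F$.

Suppose that $G(x)=G(y)$ and $H(x)=0$. After subtracting $\ell_x$ we have $F\geq0$ and $F=0$ on $[x,y]$. For $z=\lambda x+(1-\lambda)y$ with $0<\lambda\leq1$,
\[
0\leq F(z+k)\leq\lambda F(x+k/\lambda)=o(|k|^2).
\]
Hence $D^2F(z)=0$. Letting $\lambda\to0$ we get $H(y)=0$. \qed

\section{Extensions which are convex in one variable}\label{sec:model}

In this section $C$ denotes absolute constants. We will use twice the following elementary {\em pasting rule}. Let $\alpha$ be convex on $\R$, let $\beta$ be convex on a closed interval $I$, and let $\beta\leq\alpha$ at the finite endpoints of $I$. Then the function equal to $\max\{\alpha,\beta\}$ on $I$ and to $\alpha$ elsewhere is convex.

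\subsection{A barrier}

\begin{lemma}\label{barrier}
Let $I\ni0$ be a nondegenerate closed interval, and let $Q:I\to[0,\infty)$ and $b:I\to\R$ vanish at $0$. Assume that $Q(v)/|v|\to0$ as $v\to0$ and, if $I$ is unbounded, that $Q(v)/|v|\to\infty$ as $|v|\to\infty$. Let $\lambda>0$, and suppose that for every $t\in\R$ there is a convex function $\psi_t$ on $I$ with
\[
|\psi_t(v)-tb(v)|\leq Q(v)+\lambda t^2 .
\]
Then there is a function $\beta:\R\times I\to\R$ such that $\beta(0,0)=0$, $\beta$ is convex in $v$, $\beta+C\lambda t^2$ is convex in $t$, and
\[
\beta(t,v)\leq tb(v)+\tfrac12Q(v)+C\lambda t^2 .
\]
\end{lemma}

\begin{proof}
The functions $\psi_{\kappa t}/\kappa$ show that the hypothesis also holds for $(Q/\kappa,\kappa\lambda)$, for any $\kappa>0$. So it suffices to prove the conclusion with $CQ$ in place of $\frac12Q$. Dividing all the functions by $\lambda$, we may assume that $\lambda=1$.

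For $v\in I\setminus\{0\}$ put $q_t(v)=(Q(v)+2t^2)/|v|$. The slope $(\psi_t(v)-\psi_t(0))/v$ is nondecreasing in $v$ and is within $q_t(v)$ of $tb(v)/v$. Using this for $t$ and $-t$, we get
\begin{equation}\label{pair}
|t|\,\Big|\frac{b(v)}v-\frac{b(v')}{v'}\Big|\leq q_t(v)+q_t(v')\quad\text{for all } v,v'\in I\setminus\{0\}.
\end{equation}
For $t>0$ let $\mu(t)=\inf_vq_t(v)$. This is a positive, concave, increasing function of $t^2$, with $\mu(0^+)=0$ and $\mu(\infty)=\infty$. For $i\in\Z$ define $t_i$ by $\mu(t_i)=2^i$. Concavity gives $t_{i+1}\geq\sqrt2\,t_i$. Choose $v_i$ with $q_{t_i}(v_i)\leq2^{i+1}$, and put $\gamma_i=b(v_i)/v_i$ and $\delta_i=\gamma_i-\gamma_{i+1}$. By \eqref{pair},
\begin{equation}\label{delta}
t_i|\delta_i|\leq6\cdot2^i .
\end{equation}

Let $\chi$ be smooth and even, with $0\leq\chi\leq1$, support in $(-1,1)$, and $\chi=1$ on $[-\frac34,\frac34]$. Define a smooth even function on $\R\setminus\{0\}$ by
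\[
\Gamma(t)=\gamma_{j+1}+\chi(t/t_j)\delta_j\quad\text{for } t_{j-1}\leq|t|\leq t_j .
\]
For such $t$ and $i\in\{j,j+1\}$ we have $q_t(v_i)\leq2^{j+2}\leq8\mu(|t|)\leq8q_t(v)$. Since $\Gamma(t)$ is a convex combination of $\gamma_j$ and $\gamma_{j+1}$, \eqref{pair} yields
\begin{equation}\label{Gamma}
|t|\,|b(v)-\Gamma(t)v|\leq9\big(Q(v)+2t^2\big).
\end{equation}
Dividing by $|v|$ and using $\inf_vQ(v)/|v|=0$, we see that $t\Gamma(t)\to0$ as $t\to0$. We set $t\Gamma(t)=0$ at $t=0$.

Let $r_i=4t_i^2/2^i$ and $e_i(v)=(v-r_i)_+-(-v-r_i)_+$. If $e_i(v)\neq0$, then
\[
2^i|v|\leq Q(v)+2t_i^2\leq Q(v)+2^{i-1}|v|,
\]
so $2^i|v|\leq2Q(v)$. Summing a geometric series gives $\sum_i2^i|e_i(v)|\leq4Q(v)$. Define
\[
\beta(t,v)=t\Gamma(t)v+\sum_{i\in\Z}\Big(6\cdot2^i|e_i(v)|-t\chi(t/t_i)\delta_ie_i(v)\Big).
\]
By \eqref{delta}, each summand is convex in $v$ and lies between $0$ and $12\cdot2^i|e_i(v)|$. So $\beta$ is convex in $v$, $\beta(0,0)=0$, and $\beta\leq tb+C(Q+t^2)$ by \eqref{Gamma}.

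For $t_{j-1}\leq|t|\leq t_j$, the function $\beta(\cdot,v)$ differs from $t\chi(t/t_j)\delta_j(v-e_j(v))$ by an affine function of $t$. As $|v-e_j(v)|\leq r_j$, we get $|\beta_{tt}|\leq C|\delta_j|r_j/t_j\leq C$ for $t\neq0$. Finally, $\beta(t,v)-\beta(0,v)$ is odd in $t$, and it is continuous at $t=0$ by dominated convergence. Its one-sided derivatives at $0$ therefore agree, and $\beta+Ct^2$ is convex in $t$.
\end{proof}

\subsection{The extension result}
Write $x=(s,v)$. Let $J=[v_-,v_+]$ be a compact interval, possibly a point, and let $S=\{0\}\times J$. Let $A\geq1$, and let $\phi\in C^\infty(\R)$ be a convex function such that
\[
\phi(v_\pm)=0,\qquad\phi\geq-A,\qquad\operatorname{supp}\phi''\subset(v_-,v_+).
\]
If $J$ is a point, this forces $\phi\equiv0$. Put $\Theta(s,v)=\frac12\phi(v)s^2$. It is important that the constants below do not depend on the derivatives of $\phi$.

\begin{proposition}\label{model}
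Let $\eps>0$ be smaller than an absolute constant. Let $X\supset S$ be compact, let $L_z$, $z\in X$, be affine functions with $L_z=0$ for $z\in S$, and let $w_0:\R^2\to\R$ satisfy:
\begin{itemize}
\item[(a)] $w_0+\Theta$ is convex in $v$;
\item[(b)] $|w_0(x)-L_z(x)|\leq\eps|x-z|^2$ for all $x\in\R^2$ and $z\in X$;
\item[(c)] either $\phi\equiv0$ or $w_0\geq-\eps s^2$.
\end{itemize}
Then there are an open rectangle $V\supset S$ and a function $w\in C^{1,1}(V)$ such that $w+\Theta$ is convex in $v$, $|D^2w|\leq CA\sqrt\eps$ a.e., and $L_z$ is the tangent plane of $w$ at every $z\in X\cap V$.
\end{proposition}

\begin{proof}
Choose $\delta>0$ with $\delta\sup|\phi'|\leq\eps$. Discard the points of $X$ at distance more than $\delta/2$ from $S$, and let $J'=[v_--\frac\delta2,v_++\frac\delta2]$. Put
\[
g(x)=\inf_{z\in X}\{L_z(x)+100\eps|x-z|^2\}.
\]
Then $g-100\eps|x|^2$ is concave, and
\begin{equation}\label{obstacle}
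w_0(x)+99\eps\,d(x,X)^2\leq g(x)\leq100\eps\,d(x,S)^2 .
\end{equation}
Let $\mathcal C$ be the class of functions $W:\R^2\to\R$ such that $W+\Theta$ is convex in $v$ and $W+2\sqrt\eps s^2$ is convex in $s$. It is closed under convex combinations and pointwise finite suprema. Its elements are continuous, being locally separately convex up to a quadratic. Define
\[
w=\sup\{W\in\mathcal C:W\leq g\}.
\]
When $\phi\not\equiv0$, the function $B_0=-\eps s^2+99\eps\,d(v,J')^2$ belongs to $\mathcal C$, and $B_0\leq g$ by (c) and \eqref{obstacle}.

\smallskip
{\bf Step 1: $w=w_0$ on $X$.} Fix $y=(s_y,v_y)\in X$. Since $g(y)=w_0(y)$, we need a function in $\mathcal C$ which lies below $g$ and equals $w_0(y)$ at $y$. We first choose a function $\pi$ and an interval $I$.

If $\phi\equiv0$, take $\pi=0$ and $I=\R$. Otherwise let $q=\partial_v(L_y+\Theta)(y)$. If $s_y=q=0$, then $v_y$ minimizes the convex function $w_0(0,\cdot)$, so $w_0(y)=0$ and $B_0$ does the job. In the remaining case choose $c\in J$ such that $q'=q-\frac12\phi'(c)s_y^2$ satisfies
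\begin{equation}\label{slope}
q'(v-c)\leq0\quad\text{for all } v\in J.
\end{equation}
To do so, make $q'=0$ if possible, and otherwise take for $c$ the appropriate endpoint of $J$. Let
\[
\pi(v)=\phi(v)-\phi(c)-\phi'(c)(v-c)\geq0 .
\]
Start with the interval $\{v\in J:\pi(v)\leq40\eps\}$, and move outwards by $\delta$ any endpoint at which $\pi<40\eps$; such an endpoint is $v_-$ or $v_+$. Call the resulting interval $I$. On $I$ we have $\pi\leq42\eps$.

In either case $\psi=w_0+\frac12\pi s^2$ is convex in $v$. Let $\ell$ be its tangent plane at $y$, and let $h(v)=(\psi-\ell)(s_y,v)\geq0$.

Suppose that $\phi\not\equiv0$, so that $\partial_v\ell=q'$, and let $e\in J$ be an endpoint of $I$. Then $\pi(e)=40\eps$. Since $|w_0|\leq\eps s^2$ on $\R\times J$, \eqref{slope} gives
\begin{equation}\label{gap}
\ell(s_y,e)\leq\ell(s_y,c)\leq\psi(s_y,c)\leq\eps s_y^2,\qquad\psi(s_y,e)\geq19\eps s_y^2,\qquad h(e)\geq18\eps s_y^2 .
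\end{equation}
Moreover $v_y\in I$. Indeed, if for instance $v_y$ were to the right of $I$, the right endpoint $e$ would lie in $J$, and $c<e<v_y$. Then $q'\leq0$ by \eqref{slope}, so $\psi(s_y,\cdot)$ would be nonincreasing on $[c,e]$. For $s_y\neq0$ this contradicts \eqref{gap}. For $s_y=0$ we would have $q'=q<0$, contradicting $w_0=0$ on $S$.

Now put $t=s-s_y$. For $v\in I$ let $r(v)=d((s_y,v),X)$, let $z(v)\in X$ be a point where this distance is attained, and let
\[
b(v)=\partial_sL_{z(v)}+\pi(v)s_y-\partial_s\ell .
\]
Then $b(v_y)=0$, and (b) gives
\begin{equation}\label{expansion}
|(\psi-\ell)(s,v)-h(v)-tb(v)|\leq3\eps r(v)^2+23\eps t^2\quad\text{on }\R\times I.
\end{equation}
Apply Lemma \ref{barrier}, with the origin moved to $v_y$, to $\psi_t=(\psi-\ell)(s_y+t,\cdot)$, $Q=h+3\eps r^2$ and $\lambda=23\eps$. Its growth hypotheses hold because $Q=O((v-v_y)^2)$ near $v_y$ and $X$ is bounded. With the resulting function $\beta$, put
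\[
B=\ell+\beta-\tfrac12\pi s^2-C_1\eps t^2\quad\text{on }\R\times I.
\]
If $C_1$ is a large absolute constant, then by \eqref{expansion}
\begin{equation}\label{Bbound}
B\leq w_0-\tfrac12h+5\eps r^2-10\eps t^2 .
\end{equation}
Since $r^2\leq2d(x,X)^2+2t^2$, this and \eqref{obstacle} give $B\leq g$. Also $B(y)=w_0(y)$, $B+\Theta$ is convex in $v$, and $B+C\eps s^2$ is convex in $s$. If $\phi\equiv0$, we are done.

Otherwise we check that $B\leq B_0$ on the boundary of the strip $\R\times I$. We use \eqref{Bbound} and $s^2\leq2s_y^2+2t^2$. At an endpoint $e\in J$ we have $r\leq|s_y|$, so by \eqref{gap}
\[
B-B_0\leq2\eps s^2-9\eps s_y^2+5\eps s_y^2-10\eps t^2\leq0 .
\]
At an endpoint $e=v_\pm\pm\delta$ we have $|s_y|\leq\delta/2$, $r^2\leq\frac54\delta^2$ and $w_0\leq\eps(s^2+\delta^2)$, so
\[
B-B_0\leq2\eps s^2+\big(1+\tfrac{25}4-\tfrac{99}4\big)\eps\delta^2-10\eps t^2\leq0 .
\]
By the pasting rule, the function equal to $\max\{B,B_0\}$ on the strip and to $B_0$ elsewhere belongs to $\mathcal C$. It has the required properties.

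\smallskip
{\bf Step 2: a first upper bound for the Hessian.} For $k=(k_1,k_2)$ write $W^k(x)=\frac12(W(x+k)+W(x-k))$. Then $w^k\leq g^k\leq g+100\eps|k|^2$.

If $\phi\equiv0$, then $w^k-100\eps|k|^2$ belongs to $\mathcal C$, hence is at most $w$. So $D^2w\leq200\eps\,\mathrm{Id}$ in the sense of distributions. Together with $w_{vv}\geq0$ and $w_{ss}\geq-4\sqrt\eps$, this gives $|D^2w|\leq C\sqrt\eps$.

From now on let $\phi\not\equiv0$. Put $B_*=-2\eps s^2\in\mathcal C$. Then $w\geq B_*$ and $g-B_*\geq\eps s^2+99\eps\,d(v,J')^2$. With $\bar\phi(v)=\frac12(\phi(v+k_2)+\phi(v-k_2))\geq\phi(v)$, we have
\[
D_k:=\Theta^k-\Theta=\tfrac12(\bar\phi-\phi)s^2+\tfrac12\bar\phi\,k_1^2+\tfrac12sk_1\big(\phi(v+k_2)-\phi(v-k_2)\big).
\]
This function is convex in $s$, so $w^k+D_k\in\mathcal C$. For $|k|\leq\delta/2$ we have $\bar\phi\leq\eps+\sup|\phi'|\,d(v,J')$. Hence there is $\tau>0$, depending on $\phi$ and $\eps$, such that $D_k\leq(\eps+\tau(g-B_*))|k|^2$. It follows that
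\[
\frac{w^k+D_k-101\eps|k|^2+\tau|k|^2B_*}{1+\tau|k|^2}
\]
belongs to $\mathcal C$ and is at most $g$. It is therefore at most $w$, that is,
\begin{equation}\label{star}
w^k+D_k-w\leq\big(101\eps+\tau(w-B_*)\big)|k|^2\quad\text{on }\R^2 .
\end{equation}

By \eqref{obstacle}, $w-B_*\leq102\eps\,d(x,S)^2$. Thus $\Psi=w+\Theta$ satisfies $D^2\Psi\leq204\eps\,\mathrm{Id}$ near $S$. Since $\Psi_{vv}\geq0$ and $\Psi_{ss}\geq-2A$, the positive semidefinite matrix of measures $204\eps\,\mathrm{Id}-D^2\Psi$ has diagonal entries at most $3A$ and $204\eps$. So $\Psi$ is $C^{1,1}$ near $S$, and $|\Psi_{sv}|+|\Psi_{vv}|\leq CA\sqrt\eps$. The same bound holds for $w$ on a smaller neighborhood of $S$, because $\Theta_{sv}$ and $\Theta_{vv}$ vanish on $S$. Finally,
\[
-4\sqrt\eps\leq w_{ss}\leq204\eps-\phi(v).
\]
This is the desired bound for $v\notin J$, where $\phi\geq0$.

\smallskip
{\bf Step 3: the upper bound for $w_{ss}$ over $J$.} Let $x_0=(s_0,v_0)$ with $v_0\in J$ and $0<s_0^2\leq1/\tau$. Let $k=(\kappa,0)$ be small. Then $D_k=\frac12\phi\kappa^2\geq-\frac12A\kappa^2$, and \eqref{star} gives
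\begin{equation}\label{crude}
w^k-w\leq\big(A+\tau(w-B_*)\big)\kappa^2 .
\end{equation}
Put $\theta=4A\kappa^2/(\sqrt\eps\,s_0^2)\geq\tau\kappa^2$ and
\[
W=\frac{w^k-100\eps\kappa^2+\theta\big(B_*-\sqrt\eps(s-s_0)^2\big)}{1+\theta}.
\]
Then $W\leq g$, and $W+2\sqrt\eps s^2$ is convex in $s$. Also $(1+\theta)W+\frac12\phi(v)(s^2+\kappa^2)$ is convex in $v$. On the half-plane $s/s_0\geq\frac12$ we have $\kappa^2\leq\theta s^2$, so $W+\Theta$ is convex in $v$ there. On the line $s=s_0/2$, by \eqref{crude},
\[
(1+\theta)(W-w)\leq w^k-w-\theta(w-B_*)-\tfrac14\theta\sqrt\eps\,s_0^2\leq0 .
\]
By the pasting rule, the function equal to $\max\{W,w\}$ on the half-plane and to $w$ elsewhere belongs to $\mathcal C$. Hence $W(x_0)\leq w(x_0)$, which gives
\[
w^k(x_0)-w(x_0)\leq100\eps\kappa^2+102\,\theta\eps s_0^2\leq CA\sqrt\eps\,\kappa^2 .
\]

We have shown that $|D^2w|\leq CA\sqrt\eps$ on a rectangle $V\supset S$. For $z\in X\cap V$ we have $w\leq L_z+100\eps|\cdot-z|^2$, with equality at $z$ by Step 1. So $L_z$ is the tangent plane of $w$ at $z$.
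\end{proof}

\section{Sufficiency of Theorem \ref{main}}

Assume $(i)$ and $(ii)$, and fix a convex function $\varphi$ satisfying \eqref{peano}. We verify the hypotheses of Theorem \ref{gluing}.

\subsection{First consequences of $(i)$}\label{first}
If $y,z\in E$ and $\rho=|y-z|$, then $|P_y-P_z|\leq5\omega(2\rho)\rho^2$ on $B(y,\rho)$. So the jet satisfies Whitney's conditions for $C^2$ extension. In particular $f$, $G$ and $H$ are continuous. By convexity, $H\geq0$ and $\varphi\geq\ell_z$ for all $z\in E$.

Suppose that $\varphi(x)\leq\ell_y(x)+\frac M2|x-y|^2$ for $|x-y|\leq\delta$, and that $|G(z)-G(y)|\leq M\delta$. Evaluating $\ell_z\leq\varphi$ at $x=y+(G(z)-G(y))/M$, we get
\begin{equation}\label{cocoercive}
f(y)-\ell_z(y)\geq\tfrac1{2M}|G(y)-G(z)|^2 .
\end{equation}
Taking $\delta=1$ and $M$ large, we see that $(CW^{1,1})$ holds.

On each face $Z_p$ the function $\varphi$ is affine, and $E\cap Z_p=E_p$. Thus points of $E$ close to $Z_p$ are close to $E_p$. For $y,y'\in E_p$ we have $\langle H(y)(y'-y),y'-y\rangle=0$, hence $H(y)(y'-y)=0$. By $(ii)$, every face is therefore of one of three types.
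\begin{itemize}
\item[{\em Type 0:}] $H=0$ on $E_p$. We put $\widehat H=0$ on $Z_p$.
\item[{\em Type 1:}] $H$ has rank one on $E_p$, and $Z_p$ is a segment, possibly a point, parallel to the common kernel.
\item[{\em Type 2:}] $Z_p$ is a single point, at which $H$ is positive definite. We put $\widehat H=H$ there.
\end{itemize}

\subsection{Faces of type 1}
Fix such a face. After a rigid motion and the subtraction of an affine function, we may assume that $p=0$, $\varphi\geq0$, and $\varphi=0$ on $Z_p$. We may also assume that, in coordinates $(u,v)$, we have $Z_p=\{0\}\times J$ and $E_p=\{0\}\times J_0$, where $J=[v_-,v_+]$. For $v\in J_0$ write $H(0,v)=\diag(1/a(v),0)$. Extend $a$ continuously to $\R$, affinely on each component of $J\setminus J_0$ and by constants outside $J$. We put
\[
\widehat H(0,v)=\diag(1/a(v),0)\quad\text{for } v\in J.
\]

Consider the partial Legendre transform
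\[
\psi(s,v)=\min_{|u|\leq1}\{\varphi(u,v)-su\}.
\]
It is continuous, convex in $v$, and zero on $S=\{0\}\times J$. For $y=(u_y,v_y)\in E$ with $G(y)=(s_y,q_y)$, put
\[
y^*=(s_y,v_y),\qquad\ell_y^*(s,v)=f(y)-su_y+q_y(v-v_y).
\]
We claim that, for $x=(s,v)$,
\begin{equation}\label{legendre}
\psi(x)=\ell^*_y(x)-\tfrac12a(v_y)(s-s_y)^2+o(|x-y^*|^2),
\end{equation}
uniformly as $d(y,Z_p)+|x-y^*|\to0$. Indeed, let $\rho=|x-y^*|$. For $|u-u_y|\leq(2\max a+1)\rho$, \eqref{peano} and the continuity of $H$ give
\[
\varphi(u,v)-su=\ell_y^*(x)-(s-s_y)(u-u_y)+\frac{(u-u_y)^2}{2a(v_y)}+o(\rho^2).
\]
At the two ends of this interval the quadratic on the right exceeds its minimum by at least a fixed multiple of $\rho^2$. By convexity in $u$, the minimum of the left side is attained inside the interval, and \eqref{legendre} follows.

In particular $\psi(s,v)=-\frac12a(v)s^2+o(s^2)$ for $v\in J_0$. Since $\psi$ is convex in $v$, the function $a$ is concave on $J_0$, and hence on $J$. Given $\eps\in(0,1)$, approximate $a$ by a piecewise affine interpolant and mollify. We obtain a smooth concave function $a_\eps$ on $\R$ with $|a_\eps-a|\leq\eps$ on $J$ and $\operatorname{supp}a_\eps''\subset(v_-,v_+)$. If $J$ is a point, we take $a_\eps$ constant. In the rest of this section $C$ does not depend on $\eps$.

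\begin{lemma}\label{normal}
There are $\rho>0$ and $w_0:\R^2\to\R$ with the following properties, where $X^*=\{y^*:y\in E,\ d(y,Z_p)\leq\rho\}$.
\begin{itemize}
\item[(a)] $\Psi_0=w_0-\frac12a_\eps(v)s^2$ is convex in $v$, and has tangent plane $\ell_y^*$ at $y^*$ whenever $d(y,Z_p)\leq\rho$.
\item[(b)] For $z\in X^*\cup S$, the function $w_0$ has a tangent plane $L_z$ at $z$, and $|w_0(x)-L_z(x)|\leq C\eps|x-z|^2$ on $\R^2$. Moreover $L_z=0$ for $z\in S$.
\item[(c)] If $J$ is not a point, then $w_0\geq-C\eps s^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $w_1=\psi+\frac12a_\eps(v)s^2$, and let $L_{y^*}$ be its tangent plane at $y^*$. Then $L_{y^*}=0$ for $y\in E_p$, and $L_{y^*}\to0$ as $d(y,Z_p)\to0$. Let $J_\sigma$ be the closed $\sigma$-neighborhood of $J$, and let $R_\sigma=[-\sigma,\sigma]\times J_\sigma$. For small $\sigma$ and $\rho$,
\begin{equation}\label{w1}
|w_1(x)-L_z(x)|\leq C\eps|x-z|^2\quad\text{for } x\in R_\sigma,\ z\in X^* .
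\end{equation}
For $|x-z|$ below some fixed $\delta>0$ this follows from \eqref{legendre}. For $|x-z|\geq\delta$ it holds because $w_1$ and $L_z$ tend to $0$ uniformly on $R_\sigma$ as $\sigma,\rho\to0$.

Let $X^0=\{0\}\times J_0$. By \eqref{w1}, $|w_1|\leq C\eps\,d(\cdot,X^0)^2$ on $R_\sigma$. On each of the two components of $J_\sigma\setminus J$, the function $w_1(s,\cdot)$ is convex and $O(\eps\sigma^2)$, for $|s|\leq\sigma$. So its slopes at the endpoints of $J_{\sigma/2}$ are $O(\eps\sigma)$. Replace $w_1(s,\cdot)$ outside $J_{\sigma/2}$ by supporting lines at these endpoints. Then multiply by a cutoff $\chi(s)\in[0,1]$ which is supported in $(-\sigma,\sigma)$ and equals $1$ for $|s|\leq\sigma/2$. Call the result $w_2$.

Since $a_\eps$ is concave, $w_2-\frac12a_\eps s^2$ is convex in $v$. Also $|w_2|\leq C\eps\,d(\cdot,X^0)^2$ on $\R^2$. Decrease $\rho$ so that, for $z\in X^*$ and $x\notin R_{\sigma/2}$,
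\[
d(x,X^0)\leq2|x-z|\quad\text{and}\quad|L_z(x)|\leq\eps|x-z|^2 .
\]
Then \eqref{w1} holds for $w_2$ and all $x\in\R^2$. If $J$ is a point, take $w_0=w_2$.

Suppose that $J$ is not a point. For $v\in J$ we have $w_2(0,v)=0$ and $w_2(s,v)\leq C\eps s^2$. The inequality holds for $v\in J_0$, and extends to $J$ by convexity, because $a$ is affine on the gaps of $J_0$. We claim that
\begin{equation}\label{lower}
w_2(x)\geq-C\eps\big(s^2+d(x,X^*)^2\big)\quad\text{on }\R^2 .
\end{equation}
For $v\in J$, apply \eqref{w1} for $w_2$, with $z$ nearest to $x$, to the second difference $w_2(s,v)+w_2(-s,v)-2w_2(0,v)$. For $x\notin R_{\sigma/2}$, use $|w_2|\leq C\eps\,d(\cdot,X^0)^2$. Finally let $x\in R_{\sigma/2}$ with, say, $v>v_+$. The convex function $\psi(s,\cdot)$ is $O(s^2)$ at $v_-$ and $v_+$, so its slope to the right of $v_+$ is at least $-Cs^2$. Hence $w_2(x)\geq-C\eps s^2-C'\sigma s^2$, where $C'$ depends on $a_\eps$ but not on $\sigma$. This proves \eqref{lower} if $\sigma$ was chosen small enough.

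Put $w_0=\max\{w_2,-C\eps s^2\}$, with the constant of \eqref{lower}. Then $0\leq w_0-w_2\leq C\eps\,d(\cdot,X^*)^2$, which gives (a), and (b) for $z\in X^*$. Also $-C\eps s^2\leq w_0\leq C\eps\,d(\cdot,S)^2$, which gives (c), and (b) for $z\in S$.
\end{proof}

\subsection{Continuity of $\widehat H$}
We have now defined $\widehat H$ on $Z$. It equals $H$ on $E$ and is continuous on each face. Let $z_j\in Z_{p_j}$ converge to $z\in Z_p$, so that $p_j\to p$. It suffices to find a subsequence along which $\widehat H(z_j)\to\widehat H(z)$.

This is clear if infinitely often $p_j=p$ or $z_j\in E$. If infinitely many $Z_{p_j}$ are of type 0, then $H$ vanishes at a point of $E_p$, so $Z_p$ is of type 0 and we are done. We may thus assume that $p_j\neq p$, that $Z_{p_j}$ is of type 1, and that $z_j$ lies between consecutive points $y_j,y_j'$ of $E_{p_j}$. We may also assume that these converge to points $y,y'\in E_p$.

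The matrix $\widehat H(z_j)$ is a convex combination of $H(y_j)$ and $H(y_j')$. This settles the cases where $y=y'$ or $Z_p$ is of type 0. Otherwise $Z_p$ is a nondegenerate segment of type 1, and we use the notation of the previous subsection. Write $z=(0,v_0)$, and let $\bar a$ be the affine function which agrees with $a$ at $v_y$ and $v_{y'}$. Then $\widehat H(z_j)\to\diag(1/\bar a(v_0),0)$. Since $a$ is concave, it remains to prove that $a\leq\bar a$ between $v_y$ and $v_{y'}$.

Write $p_j=(s_j,q_j)$. On the line $s=s_j$, both $\ell^*_{y_j}$ and $\ell^*_{y_j'}$ equal $v\mapsto\ell_{y_j}(0,v)$. By Lemma \ref{normal}(a), for large $j$ the function $\Psi_0(s_j,\cdot)$ is affine between $v_{y_j}$ and $v_{y_j'}$, with slope $q_j$. If $s_j=0$, then $q_j=0$, because $\Psi_0=0$ on $S$; this contradicts $p_j\neq p$. So $s_j\neq0$. By Lemma \ref{normal}(b) and (c),
\[
\Psi_0(s_j,v)\geq-\big(\tfrac12a_\eps(v)+C\eps\big)s_j^2\ \text{ for all } v,\qquad\Psi_0(s_j,v)\leq-\big(\tfrac12a_\eps(v)-C\eps\big)s_j^2\ \text{ for } v\in J.
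\]
Use the first inequality at $v_{y_j}$ and $v_{y_j'}$, and the second at an intermediate point. Dividing by $s_j^2$ and letting $j\to\infty$, we get $a\leq\bar a+C\eps$ between $v_y$ and $v_{y'}$. As $\eps$ is arbitrary, $\widehat H$ is continuous on $Z$. We extend it continuously to $\R^2$.

\subsection{The local solutions}
Fix $\eta>0$ and a face $Z_p$.

If $Z_p$ is of type 2, any Whitney $C^2$ extension of the jet is an $\eta$-solution on a small ball around $Z_p$.

If $Z_p$ is of type 0, there is $\delta>0$ such that $\varphi(x)\leq\ell_y(x)+\frac\eta4|x-y|^2$ whenever $y\in E$ is close to $Z_p$ and $|x-y|\leq\delta$. By \eqref{cocoercive}, the $1$-jet satisfies $(CW^{1,1})$ with $M=\eta/2$ on the part of $E$ near $Z_p$. Theorem \ref{C11} then provides an $\eta$-solution.

Let $Z_p$ be of type 1. Let $\phi$ be the sum of $-a_\eps$ and an affine function, chosen so that $\phi(v_\pm)=0$; take $\phi=0$ if $J$ is a point. Then $\phi\geq-A$ with $A=\max a+2$, which is independent of $\eps$. Apply Proposition \ref{model} to the function of Lemma \ref{normal}, with $X=X^*\cup S$ and $C\eps$ in place of $\eps$. Let $w$ be the result, and put $\Psi=w-\frac12a_\eps(v)s^2$. On a small rectangle $V\supset S$, the function $\Psi$ is $C^{1,1}$ and convex in $v$, and
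\[
|D^2\Psi-\diag(-a(v),0)|\leq C\sqrt\eps\quad\text{a.e.}
\]
Moreover, $\Psi$ vanishes to first order on $S$, and has tangent plane $\ell_y^*$ at $y^*$ for all $y\in E$ near $Z_p$. Define
\[
F(u,v)=\sup_{s:\,(s,v)\in V}\{su+\Psi(s,v)\}.
\]
As a supremum of convex functions of $(u,v)$, it is convex.

For small $\eps$ we have $\Psi_{ss}\leq-\frac12\min a$. So $(s,v)\mapsto(u,v)=(-\Psi_s(s,v),v)$ is a bi-Lipschitz map of $V$ onto a neighborhood of $Z_p$. At corresponding points,
\[
F=su+\Psi,\qquad\nabla F=(s,\Psi_v).
\]
The map sends $y^*$ to $y$, so $(F,\nabla F)=(f,G)$ at the points of $E$ near $Z_p$. Furthermore $F$ is $C^{1,1}$ near $Z_p$, and a.e.
\[
F_{uu}=-\frac1{\Psi_{ss}},\qquad F_{uv}=-\frac{\Psi_{sv}}{\Psi_{ss}},\qquad F_{vv}=\Psi_{vv}-\frac{\Psi_{sv}^2}{\Psi_{ss}} .
\]
Thus $|D^2F-\diag(1/a(v),0)|\leq C\sqrt\eps$. For small $\eps$, $F$ is an $\eta$-solution near $Z_p$.

Theorem \ref{gluing} now completes the proof of Theorem \ref{main}. \qed

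\section{Proof of Theorem \ref{classification}}

For $m=1$, the hypothesis on two-point sets implies the conditions of \cite{AM17} recalled in the introduction. For $m=n=2$, the hypothesis on four-point sets implies $(i)$ and $(ii)$ of Theorem \ref{main}, by the arguments of Section \ref{sec:nec}.

It remains to construct the examples. It suffices to do so for $m\geq3$, $n=2$ and for $m=2$, $n=3$; in higher dimensions we let the functions be constant in the additional variables. We write points as $(x',v)$, where $x'=u$ if $m\geq3$ and $x'=(u,z)$ if $m=2$. The idea is to force $v\mapsto\partial_uF$ to be almost piecewise affine, with known nodes, and to prescribe it at the midpoints. This produces a long chain of linear relations which is inconsistent only as a whole.

\subsection{A building block}
Let $d=N+3$ and $1\leq i\leq d-2$. Let $0<\eps<1/4$, to be chosen depending only on $d$. Let $\rho_\eps$ be an even mollifier supported in $[-\eps,\eps]$. Let $b_i$ be the convolution with $\rho_\eps$ of the continuous piecewise affine function which has nodes at $2,4,\dots,2d-2$ and takes at $2l$ the value $0$ for $0\leq l\leq i$ and $(-1)^l$ for $i<l\leq d$. Then:
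\begin{itemize}
\item all the $b_i$ coincide near $0$ and near $2d$, with $b_i(0)=0$ and $|b_i(2d)|=1$;
\item for $0\leq l<d$ and $l\neq i$, the function $b_i$ is affine near $2l+1$, vanishes at this point, and has slope at most $1$ in absolute value.
\end{itemize}
Define $c$ by $c(0)=c'(0)=0$ and $c''=\eps+\sum_{l=1}^{d-1}\rho_\eps(\cdot-2l)$. Then $|b_i''|\leq2c''$, and
\begin{equation}\label{cdiff}
c(2l)+c(2l+2)-2c(2l+1)\leq3\eps\quad\text{for } 0\leq l<d .
\end{equation}

Fix a smooth even function $\chi$ with $0\leq\chi\leq1$, support in $(-1,1)$, and $\chi=1$ on $[-\frac12,\frac12]$. Let $\zeta(t)=t\chi(t)$. For small $T>0$ put $\sigma=T^{1+1/m}$, and define $w$ by $w(0)=w'(0)=0$ and
\[
w''(v)=4c''(v)+\frac{\sup|\zeta''|}\sigma\sum_{l=0}^{d-1}\chi\Big(\frac{v-2l-1}{2\sigma}\Big).
\]
Then $0\leq w\leq K$ on $[0,2d]$, where $K$ depends only on $d$. We now fix $\eps$ so that
\begin{equation}\label{epschoice}
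d(2K+4)\sqrt\eps<1 .
\end{equation}
Define
\[
g_i(u,v)=\sigma^2w(v)+\sigma ub_i(v)-\sigma^3\zeta\Big(\frac u\sigma\Big)\sum_{0\leq l<d,\ l\neq i}b_i'(2l+1)\,\zeta\Big(\frac{v-2l-1}\sigma\Big).
\]
Near $(0,2l+1)$, $l\neq i$, the last two terms cancel and $g_i=\sigma^2w$. Also $\partial_v^2g_i\geq c''(4\sigma^2-2\sigma|u|)$. Let $\kappa=\chi(u/T)$ if $m\geq3$, and $\kappa=\chi(u/T)\chi(z/T)$ if $m=2$. Put $\Phi_i^T=\kappa^2g_i$. Then
\begin{equation}\label{vv}
\partial_v^2\big(cu^2+\Phi_i^T\big)\geq c''\big(u^2+4\kappa^2\sigma^2-2\kappa^2\sigma|u|\big)\geq\tfrac\eps2(u^2+\kappa^2\sigma^2).
\end{equation}

We work on the ball $\mathcal B$ of radius $10d$ centered at the origin, with constants $C$ depending only on $m$, $d$ and $\eps$. On the support of $\kappa$ we have $|\partial_vg_i|\leq C\sigma T$ and $|\partial_u\partial_vg_i|\leq C\sigma$. This and direct differentiation give
\begin{equation}\label{derivs}
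|\nabla_{x'}\partial_v\Phi_i^T|\leq C\kappa\sigma,\qquad|D^k\Phi_i^T|\leq C\big(\sigma T^{1-k}+\sigma^{3-k}\big)\quad(0\leq k\leq m+1).
\end{equation}
Let $\beta=1/(2m)$ and $0<\lambda\leq T^{m-2-\beta}$. By \eqref{derivs}, the $C^m$ norm of $\lambda\Phi_i^T$ is at most $CT^\beta$, and its $C^{m+1}$ norm is at most $CT^\beta/\sigma\leq CT^{\beta-2}$. By interpolation, its norm in $C^{m,\beta/2}(\mathcal B)$ is bounded independently of $T$.

\subsection{The functions and the jet}
Let $T_j\leq2^{-j-4}$, $j\geq1$, be very small and rapidly decreasing, and let $\sigma_j=T_j^{1+1/m}$. Put $F_i=|x'|^2+R_i$, where $R_i$ is defined as follows. If $m=2$, let $o_j=(0,2^{-j})$, let $\lambda_j=\lambda$ be a small constant, and set
\[
R_i=\lambda c(v)u^2+\sum_j\lambda_j\Phi_i^{T_j}(x'-o_j,v).
\]
If $m\geq3$, let $o_j=2^{-j}$, $\lambda_j=T_j^{m-2-\beta}$ and $\xi_j(u)=(u-o_j)\chi(2^{j+2}(u-o_j))$, and set
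\[
R_i=\sum_j\lambda_j\big(c(v)\xi_j(u)^2+\Phi_i^{T_j}(u-o_j,v)\big).
\]
In both cases $\lambda_j/T_j^{m-2}$ is bounded below. The summands have disjoint supports, and those containing $\xi_j$ tend to $0$ in $C^{m+1}(\mathcal B)$ if the $T_j$ decrease fast enough. Hence $F_i\in C^{m,1/(4m)}(\mathcal B)$.

If the $\lambda_j$ are small enough, then
\[
|D^2_{x'}R_i|\leq1\quad\text{and}\quad\partial_v^2R_i\geq|\nabla_{x'}\partial_vR_i|^2\quad\text{on }\mathcal B .
\]
On the supports of the blocks this follows from \eqref{vv} and \eqref{derivs}. Away from them, $R_i$ is locally zero or of the form $\lambda_jc(v)\xi(u)^2$, with $|\xi'|+|\xi\xi''|\leq C$, and we use $c''\geq\eps$. At $x'=0$ we use continuity. By the Schur complement criterion, $F_i$ is convex on $\mathcal B$. Using Lemma \ref{globalize}, we modify it outside the ball of radius $5d$ to get a convex function in $C^{m,1/(4m)}(\R^n)$.

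Let $e$ be the unit vector in the $u$ direction. The compact set $E$ consists of the points
\begin{itemize}
\item $(o_j,v)$, for $j\geq1$ and $v\in\{0,2d\}\cup\{1,3,\dots,2d-1\}$;
\item $(o_j+T_je,v)$ and $(0,v)$, for $j\geq1$ and $v\in\{0,1,\dots,2d\}$.
\end{itemize}
At $(o_j,2l+1)$, all the $F_i$ with $i\neq l$ have the same $m$-jet. At the other points of $E$, all the $F_i$ have the same $m$-jet. We prescribe these common jets. A set of at most $N$ points misses one of the $N+1$ sets $\{(o_j,2i+1):j\geq1\}$, $1\leq i\leq d-2$, and then $F_i$ has the prescribed jet on it.

\subsection{There is no convex extension}
Suppose that $F$ is a convex $C^m$ extension. Let $F^0$ be the $C^m$ function obtained from $F_i$ by omitting all the blocks $\Phi_i^{T_j}$. The $m$-jet of $F-F^0$ vanishes at the points $(o_j+T_je,v)\in E$, and $D^m(F-F^0)$ is uniformly continuous on bounded sets. Hence, as $j\to\infty$,
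\[
\partial_u^2F(o_j+ue,v)=2+2\lambda_jc(v)+o(T_j^{m-2})\quad\text{for } |u|\leq T_j,\ v\in\{0,\dots,2d\}.
\]
Fix a large $j$. For $0\leq l<d$ put
\[
D_l(u)=F(o_j+ue,2l)+F(o_j+ue,2l+2)-2F(o_j+ue,2l+1)\geq0 .
\]
By \eqref{cdiff}, $D_l''\leq8\eps\lambda_j$ on $[-T_j,T_j]$.

At the points $(o_j,v)\in E$ we have $0\leq F-|o_j|^2\leq K\lambda_j\sigma_j^2$. By convexity, the upper bound holds for all $v\in[0,2d]$. Thus $D_l(0)\leq2K\lambda_j\sigma_j^2$. Apply Taylor's formula to $D_l(\pm t)\geq0$, with $t=\sigma_j/\sqrt\eps\leq T_j$. We get
\[
|D_l'(0)|\leq(2K+4)\sqrt\eps\,\lambda_j\sigma_j .
\]

Let $B(v)=\partial_uF(o_j,v)-\partial_uF(o_j,0)$. The prescribed jets give $B(0)=0$, $B(2l+1)=0$ and $|B(2d)|=\lambda_j\sigma_j$. Hence $D_l'(0)=B(2l)+B(2l+2)$. Taking the alternating sum over $l$, we obtain
\[
\lambda_j\sigma_j\leq\sum_{l=0}^{d-1}|D_l'(0)|\leq d(2K+4)\sqrt\eps\,\lambda_j\sigma_j ,
\]
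which contradicts \eqref{epschoice}. \qed

\section{Proof of Theorem \ref{geometric}}

For the necessity, write the $C^2$ surface near the segment $[x,y]$ as the graph of a convex function over the common tangent plane, and argue as in Section \ref{sec:nec}.

For the sufficiency, let $\mu$ be the Minkowski functional of $W$ and let $(1,G,H)$ be its $2$-jet on $E$. By homogeneity, $G(y)=\nu(y)/\langle\nu(y),y\rangle$ and $H(y)y=0$. The form $\mathrm{II}(y)$ is the restriction of $H(y)/|G(y)|$ to the tangent plane. So the hypothesis says that $G(x)=G(y)$ and $H(x)=0$ imply $H(y)=0$. As in Subsection \ref{first}, the jet satisfies $(CW^{1,1})$.

Fix $p\in G(E)$. The face $Z_p$ lies in the plane $\Pi=\{x:\langle p,x\rangle=1\}$. Let $E'=\{y\in E:\langle p,y\rangle\geq\frac12\}$, and let $E''$ be the radial projection of $E'$ to $\Pi$. By homogeneity, the convex function $\mu|_\Pi$ satisfies \eqref{peano} on $E''$, for a certain $2$-jet.

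If this jet has the same gradient at the projections of $x$ and $y$, then the linear functions $\langle G(x),\cdot\rangle$ and $\langle G(y),\cdot\rangle$ agree on $\Pi$, so $G(x)=G(y)$. Its Hessian vanishes at the projection of $y$ if and only if $H(y)=0$, because $H(y)y=0$. Thus Theorem \ref{main} applies and gives a convex $C^2$ extension $F_p$ on $\Pi$. The function
\[
x\mapsto\langle p,x\rangle\,F_p\big(x/\langle p,x\rangle\big)
\]
is convex and $C^2$ on the half-space $\langle p,x\rangle>\frac12$, and has the $2$-jet of $\mu$ at the points of $E$ in this half-space.

By Corollary \ref{local} and Lemma \ref{globalize}, the jet $(1,G,H)$ has a coercive convex extension $F\in C^2(\R^3)$. Since $\nabla F\neq0$ on $E$, we have $\min F<1$, so $1$ is a regular value of $F$. The body $\{F\leq1\}$ has the required properties. \qed

\end{document}
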